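\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}
\title{An Explicit Description of $d$-Dimensional Polyhedra\\ by $d$ Polynomial Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Averkov and Henk showed that for $d\le 3$ one can construct $d$ polynomial inequalities describing a given $d$-dimensional polyhedron. Averkov and Br\"ocker extended this to all $d$. We give a short elementary proof, valid in every dimension, in which the polynomials are defined by a closed formula.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 14P10, 52B11; Secondary: 52B55.

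\smallskip
\noindent\emph{Key words and phrases.} Polyhedral cone; polyhedron; polynomial inequality; semi-algebraic set.

\section{Introduction}

For real polynomials $p_1,\dots,p_r$ in $d$ variables we write
\[
(p_1,\dots,p_r)_{\ge0}:=\{x\in\R^d : p_1(x)\ge0,\dots,p_r(x)\ge0\}.
\]
However large $r$ may be, a theorem of Br\"ocker and Scheiderer guarantees that the same set has a description by $d(d+1)/2$ inequalities; see \cite[Sections~6.5 and 10.4]{BCR}. That theorem does not say how to find one. We treat the case of a \emph{polyhedron}, that is, a non-empty set $(a_1,\dots,a_r)_{\ge0}$ with affine functions $a_1,\dots,a_r$. As in \cite{AH09}, an algorithm receives the coefficients of these functions and may perform arithmetic operations and comparisons on real numbers. Our aim is a simple proof of the following result.

\begin{theorem}\label{main}
There is an algorithm which, given a $d$-dimensional polyhedron $P\subseteq\R^d$, $d\ge1$, computes polynomials $p_0,\dots,p_{d-1}$ with $P=(p_0,\dots,p_{d-1})_{\ge0}$.
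\end{theorem}

For $d\in\{2,3\}$ this is the main theorem of Averkov and Henk \cite{AH09}. Gr\"otschel and Henk \cite{GH} had observed that a $d$-dimensional polytope needs at least $d$ inequalities, and Bosse, Gr\"otschel, and Henk \cite{BGH}, who achieved $2d-1$, had conjectured that $d$ are enough. Polygons were settled by Bernig \cite{Ber} and simple polytopes in \cite{AH11}; see also \cite{Ave}. The result in arbitrary dimension is due to Averkov and Br\"ocker \cite{AB}.

The proofs in \cite{AH09} and \cite{AB} first construct polynomials for the vertex figures of a polytope and then glue them together by repeated use of {\L}ojasiewicz's inequality. They rely on approximation or separation theorems, find their exponents by testing first-order sentences, and need a further argument for unbounded polyhedra. The proof below has none of these steps and no induction on the dimension. Besides basic facts on faces, it uses only Cramer's rule and the inequalities of Cauchy--Schwarz and Bernoulli.

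Several ingredients come from earlier work. Attaching to each face the sum of its active constraints, and combining the faces of equal dimension, is the scheme of \cite{BGH}. Sums of high powers serve to approximate polytopes in \cite[Lemma~2.6]{GH}. The idea of describing a double cone by forms of even degree is taken from \cite{AH09}, and the geometric roles of the individual polynomials resemble those in \cite{AH09,AB}. What appears to be new is the use of rational functions with poles along the faces. It replaces the gluing by plain addition and allows each exterior point to be excluded by inspecting a single face.

Section~\ref{sketch} states the formula and explains the geometry behind it. Section~\ref{prelim} supplies two lemmas on polyhedral cones, and Section~\ref{proof} contains the proof of Theorem~\ref{main}.

\section{A sketch of the construction}\label{sketch}

\subsection{The formula for cones}\label{formula}

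Let $n\ge2$, and let $l_1,\dots,l_m$ be linear forms which span the dual space of $\R^n$ and satisfy $l_1(e)=\dots=l_m(e)=1$ for some $e\in\R^n$. Then
\[
C:=(l_1,\dots,l_m)_{\ge0}
\]
is an $n$-dimensional pointed cone with apex at the origin $o$. Let $\calF_k$ be the set of its $k$-dimensional faces ($k$-faces, for short). For a face $F$ put
\[
I(F):=\{i : l_i=0\text{ on }F\},\qquad
s_F:=\sum_{i\in I(F)}l_i,\qquad
q_F:=\sum_{i\in I(F)}l_i^2 .
\]
Fix an integer $\mu$ such that
\begin{equation}\label{mu}
\mu\ge 2m,\qquad \mu\ge|\calF_k|,\qquad \mu\ge|\Delta/\Delta'|
\end{equation}
for all $k$ and all non-zero $n\times n$ minors $\Delta,\Delta'$ of the coefficient matrix of $l_1,\dots,l_m$, and let $N:=\mu^{33}$. For $0\le k\le n-1$ consider the rational functions
\[
\varphi_k:=\sum_{F\in\calF_k}\frac{s_F}{q_F},\qquad
\psi_k:=\frac1{m^2}\sum_{F\in\calF_k}\frac1{q_F}\sum_{i,j\in I(F)}\Bigl(1-\frac{l_il_j}{q_F}\Bigr)^{N}.
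\]
Our inequalities are $\varphi_k\varphi_{k+1}\ge\psi_k$, with the denominators cleared. That is, for $0\le k\le n-2$ we set
\begin{equation}\label{fk}
f_k:=(\varphi_k\varphi_{k+1}-\psi_k)\prod_{F\in\calF_k}q_F^{N+1}\prod_{H\in\calF_{k+1}}q_H .
\end{equation}
Each $f_k$ is a homogeneous polynomial of even degree. We shall prove that these $n-1$ polynomials describe $C\cup(-C)$. A $d$-dimensional polyhedron, bounded or not, is the preimage of such a double cone under an affine map, with $n\le d+1$, and so Theorem~\ref{main} will follow.

\subsection{The case of $3$-polytopes}

This subsection is informal and is not used in the proofs. Take a point $y\notin C\cup(-C)$ and look at $C$ on the scale of the largest violation of a constraint by $y$. One sees a face $F$, of dimension $k$ say, such that the values $l_i(y)$ are moderate for $i\in I(F)$ and large and positive for all other $i$.

If none of the moderate values is appreciably positive, then $y$ lies \emph{behind} $F$. The negative term $s_F/q_F$ then dominates $\varphi_k$, while all terms of $\varphi_{k-1}$ are positive, so that $f_{k-1}(y)<0$. Otherwise $y$ lies \emph{beside} $F$. Then some product $l_il_j$ with $i,j\in I(F)$ is appreciably negative, the $N$-th power makes $\psi_k$ huge, and $f_k(y)<0$.

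For the cone $C\subseteq\R^4$ over a $3$-polytope $P$, the table shows which polynomial excludes $y$. A dash marks a case that does not arise.
\begin{center}
\begin{tabular}{l|cccc}
$F$ corresponds to & the apex & a vertex of $P$ & an edge of $P$ & a facet of $P$\\ \hline
$y$ behind $F$ & -- & $f_0$ & $f_1$ & $f_2$\\
$y$ beside $F$ & $f_0$ & $f_1$ & $f_2$ & --
\end{tabular}
\end{center}

\section{Preliminaries from convexity}\label{prelim}

We keep the notation of Subsection~\ref{formula} and use the following standard facts; see \cite[Chapter~8]{Sch}. The faces of $C$ are the sets $\{y\in C: l_i(y)=0\text{ for } i\in J\}$ with $J\subseteq\{1,\dots,m\}$. The forms $l_i$ with $i\in I(F)$ span the space of all linear forms vanishing on a face $F$. For faces $F$ and $G$ one has $F\subseteq G$ if and only if $I(G)\subseteq I(F)$, and $I(F)$ is empty only for $F=C$. Each $k$-face with $k<n$ lies in a $(k+1)$-face. Finally, $\calF_0$ consists of $\{o\}$ alone, and $C$ is the sum of its $1$-faces.

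For a face $G$ and $y\in\R^n$ let
\[
\|y\|_G:=\sum_{i\in I(G)}|l_i(y)|.
\]
We have $|s_G(y)|\le\|y\|_G$ and, by the Cauchy--Schwarz inequality, $\|y\|_G^2\le m\,q_G(y)$. Thus,
\begin{equation}\label{cs}
q_G(y)>0\quad\text{and}\quad\Bigl|\frac{s_G(y)}{q_G(y)}\Bigr|\le\frac{m}{\|y\|_G}\qquad\text{whenever }\|y\|_G>0 .
\end{equation}

\begin{lemma}\label{cover}
Let $F\subset H$ be faces with $\dim H=\dim F+1$, let $i\in I(F)\setminus I(H)$, and let $j\in I(F)$. Then there is $\alpha\in[0,\mu]$ such that
\[
|l_j(y)-\alpha\, l_i(y)|\le\mu\|y\|_H\qquad\text{for all }y\in\R^n .
\]
\end{lemma}

\begin{proof}
Choose $B\subseteq I(H)$ so that the $l_h$ with $h\in B$ are a basis of the forms vanishing on $H$. Together with $l_i$ they are a basis of the forms vanishing on $F$. Hence
\[
l_j=\alpha\,l_i+\sum_{h\in B}\beta_h\,l_h
\]
for some real numbers $\alpha,\beta_h$. Complete this basis to a basis of all linear forms, using members of $l_1,\dots,l_m$. By Cramer's rule and \eqref{mu}, the coefficients $\alpha,\beta_h$ have absolute value at most $\mu$. Evaluating at a point of $H$ where $l_i>0$ gives $\alpha\ge0$.
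\end{proof}

The next lemma selects the face that is seen from a given point. It is a variant of Hoffman's error bound \cite{Hof}.

\begin{lemma}\label{face}
Let $y\in\R^n$ satisfy $l_i(y)\ge-1$ for all $i$. Then there is a face $F$ such that
\[
l_j(y)\ge\mu^3\quad\text{for }j\notin I(F),\qquad\qquad l_j(y)\le\mu^5\quad\text{for }j\in I(F).
\]
\end{lemma}

\begin{proof}
Let $J:=\{i:l_i(y)<\mu^3\}$ and $F:=\{z\in C:l_i(z)=0\text{ for }i\in J\}$. Then $J\subseteq I(F)$, which is the first assertion. For $j\in I(F)$ we claim that
\[
l_j\le\mu\sum_{i\in J}l_i\qquad\text{on }C.
\]
It is enough to check this on each $1$-face $H$. If $H\subseteq F$, then $l_j=0$ on $H$. Otherwise there is $i\in J\setminus I(H)$, and Lemma~\ref{cover}, applied to $\{o\}\subset H$, gives $l_j\le\mu\,l_i$ on $H$. This proves the claim. Since $y+e\in C$, we obtain $l_j(y)<l_j(y+e)\le\mu m(\mu^3+1)\le\mu^5$.
\end{proof}

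\section{Proof of the main result}\label{proof}

\subsection{The case of double cones}

\begin{theorem}\label{cone}
The polynomials \eqref{fk} satisfy $(f_0,\dots,f_{n-2})_{\ge0}=C\cup(-C)$.
\end{theorem}

\begin{proof}
If $\|y\|_G>0$ for all $G\in\calF_k\cup\calF_{k+1}$, then $\varphi_k\varphi_{k+1}-\psi_k$ is defined at $y$ and has the same sign as $f_k(y)$. We shall evaluate it only at such points. There all summands of $\psi_k$ are non-negative, because $l_il_j\le q_F$ for $i,j\in I(F)$.

Let $0\le k\le n-2$. We first work in the interior of $C$, where every $l_i$ is positive. Each $F\in\calF_k$ lies in some $H\in\calF_{k+1}$, and
\[
s_F\,\varphi_{k+1}\ge \frac{s_Fs_H}{q_H}\ge\frac{s_H^2}{q_H}\ge1 .
\]
Moreover, the $N$-th powers in $\psi_k$ are at most $1$. Therefore
\[
\varphi_k\varphi_{k+1}\ge\sum_{F\in\calF_k}\frac1{q_F}\ge\psi_k .
\]
As $f_k$ is continuous and even, it is non-negative on $C\cup(-C)$.

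Now let $y\notin C\cup(-C)$. We have to find a polynomial among $f_0,\dots,f_{n-2}$ which is negative at $y$. Both signs occur among $l_1(y),\dots,l_m(y)$, and multiplying $y$ by a non-zero real number does not change the sign of any $f_k(y)$. So we may assume that
\begin{equation}\label{norm}
\min_h l_h(y)=-1,\qquad \max_h l_h(y)\ge1 .
\end{equation}
Fix $i$ with $l_i(y)=-1$, let $F$ be a face as in Lemma~\ref{face}, and let $k:=\dim F$. Then $i\in I(F)$, so $k\le n-1$ and $\|y\|_F\ge1$. If a face $G$ does not contain $F$, then $I(G)$ has an element $h\notin I(F)$, and $l_h(y)\ge\mu^3$. Consequently,
\begin{equation}\label{far}
\|y\|_G\ge\mu^3\quad\text{and}\quad s_G(y)\ge\mu^3-m>0\qquad\text{for all faces }G\not\supseteq F .
\end{equation}

\emph{Case 1: $l_j(y)\le1/\mu$ for all $j\in I(F)$.} By \eqref{norm} we have $I(F)\ne\{1,\dots,m\}$, so $k\ge1$. Statement \eqref{far} applies to all $(k-1)$-faces and to all $k$-faces other than $F$. In particular, $\varphi_{k-1}(y)>0$. On the other hand, $s_F(y)\le-1+m/\mu\le-1/2$ and $1\le q_F(y)\le m$. Estimating the remaining terms of $\varphi_k$ by \eqref{cs} and \eqref{far}, we get
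\[
\varphi_k(y)\le-\frac1{2m}+\mu\cdot\frac m{\mu^3}\le-\frac1\mu+\frac1{2\mu}<0 .
\]
Thus $\varphi_{k-1}(y)\varphi_k(y)<0\le\psi_{k-1}(y)$, and $f_{k-1}(y)<0$.

\emph{Case 2: $l_j(y)>1/\mu$ for some $j\in I(F)$.} Let $H$ be any $(k+1)$-face containing $F$. If $i\in I(H)$, then $\|y\|_H\ge1$. If not, Lemma~\ref{cover} gives $\mu\|y\|_H\ge l_j(y)+\alpha>1/\mu$. In both cases $\|y\|_H\ge\mu^{-2}$. Since such an $H$ exists and $\|y\|_C=0$, we have $k\le n-2$. In view of \eqref{far} and $\|y\|_F\ge1$, the bound $\|y\|_G\ge\mu^{-2}$ holds for all $G\in\calF_k\cup\calF_{k+1}$. Hence, by \eqref{cs},
\[
|\varphi_k(y)\varphi_{k+1}(y)|\le(\mu\cdot m\mu^2)^2\le\mu^8 .
\]
By Lemma~\ref{face} we have $q_F(y)\le m\mu^{10}\le\mu^{11}$, and so $-l_i(y)l_j(y)/q_F(y)\ge\mu^{-12}$. Keeping only the summand of $\psi_k$ indexed by $F,i,j$ and using Bernoulli's inequality, we obtain
\[
\psi_k(y)\ge\mu^{-2}\mu^{-11}(1+\mu^{-12})^N>\mu^{-25}N=\mu^8 .
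\]
Thus $f_k(y)<0$.
\end{proof}

\subsection{The case of polyhedra}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P=(a_1,\dots,a_m)_{\ge0}$ with affine functions $a_i$. We may assume that $P\ne\R^d$, that no $a_i$ is identically zero and, after adding a redundant inequality, that $a_m=1$. Choose an interior point $z$ of $P$. All $a_i(z)$ are positive, and we rescale the $a_i$ so that $a_i(z)=1$.

Among $a_1,\dots,a_m$ select a basis $b_1,\dots,b_n$ of their linear span. Then $2\le n\le d+1$. With $b:=(b_1,\dots,b_n):\R^d\to\R^n$ we can write $a_i=l_i\circ b$ for linear forms $l_i$ on $\R^n$. These forms include the $n$ coordinate functions, and they all equal $1$ at $e:=b(z)$. So we are in the setting of Subsection~\ref{formula}, and $P=b^{-1}(C)$. Since $l_m\circ b=1$, the image of $b$ does not meet $-C$. Theorem~\ref{cone} now yields
\[
P=b^{-1}\bigl(C\cup(-C)\bigr)=(f_0\circ b,\dots,f_{n-2}\circ b)_{\ge0}.
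\]
We put $p_k:=f_k\circ b$ for $0\le k\le n-2$, and $p_k:=1$ for $n-1\le k\le d-1$.

Every step can be carried out with arithmetic operations and comparisons. The point $z$ is obtained by solving the linear system $a_1>0,\dots,a_m>0$, for instance by Fourier--Motzkin elimination. The sets $I(F)$ are those $J\subseteq\{1,\dots,m\}$ for which the system $l_i=0$ ($i\in J$), $l_i>0$ ($i\notin J$) is solvable, and they are found in the same way. The dimension of $F$ is $n$ minus the rank of $\{l_i:i\in I(F)\}$. It remains to take the least integer $\mu$ satisfying \eqref{mu} and to expand \eqref{fk}.
\end{proof}

\begin{remark}
If $r$ is the largest dimension of an affine subspace contained in $P$, then $n-1=d-r$. The construction thus uses $d-r$ non-trivial inequalities, which is the minimum possible number by \cite[Theorem~1.2]{AB}. It also gives the explicit bound $\deg p_k\le2\mu(N+2)\le\mu^{35}$, whose exponent we have not tried to optimize. Through the minors in \eqref{mu}, this bound depends on the coefficients of the given inequalities and not only on their number.
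\end{remark}

\end{document}
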